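\documentclass[leqno]{article}
\usepackage{amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A short proof of the comparison principle for spirals moving by forced mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider plane spirals which are pinned at the origin and move by
curvature with a constant forcing. Forcadel, Imbert and Monneau proved a
comparison principle for the singular quasi-linear equation which
describes this motion. We give a short proof of their theorem, under the
same assumptions. It doubles the radial variable only and uses one
explicit test function, with no change of coordinates and no distinction
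of cases. The same computation bounds the gradient of solutions. As a
consequence, we also obtain their well-posedness theorem for the Cauchy
problem, without its assumption on the initial curvature.
\end{abstract}

\section{Introduction}

This paper deals with unbounded plane curves $(\Gamma_t)_{t>0}$ which
have one end fixed at the origin and whose normal velocity is
\begin{equation}\label{eq:law}
V_n=c+\kappa .
\end{equation}
Here $\kappa$ is the curvature and $c$ is a real constant. When the polar
angle along $\Gamma_t$ is a function $-u(t,r)$ of the radius, this law
becomes
\begin{equation}\label{eq:main}
r u_t=c\sqrt{1+r^2u_r^2}+u_r\,\frac{2+r^2u_r^2}{1+r^2u_r^2}
+\frac{r u_{rr}}{1+r^2u_r^2},\qquad t>0,\ r>0 .
\end{equation}
Our purpose is to give an elementary proof of the comparison principle
for \eqref{eq:main} established by Forcadel, Imbert and Monneau
\cite{fim12}, and to draw its consequences for the Cauchy problem.

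\subsection{Motivations and known results}

\paragraph{Crystal growth.}
In the theory of Burton, Cabrera and Frank \cite{bcf}, the curve
$\Gamma_t$ is a step on the surface of a growing crystal. The step is
held at the point where a screw dislocation emerges, and it winds around
this point as it advances.

\paragraph{Mathematical approaches.}
One way to avoid the singularity at the pinned end is to remove a disc
around it and to impose a boundary condition. Giga, Ishimura and Kohsaka
\cite{gik} construct classical spirals in an annulus. Level-set
formulations in bounded domains with holes are studied in
\cite{ohtsuka,gno,mt}, and Li and Scheel \cite{ls} treat spirals anchored
on a circle in an exterior domain. The problem on the whole half-line
$r>0$ was solved in \cite{fim12}. Its steady state and long time behaviour
are described in \cite{fim15}.

\paragraph{The known proof.}
Uniqueness for \eqref{eq:main} meets two obstacles. The first order terms
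are singular at $r=0$, where no boundary condition is given. Moreover, the
diffusion depends on $ru_r$, so that a small perturbation of the gradient
can have a large effect when $r$ is large.

The only proof of the comparison principle known to us is that of
\cite[Sections 3 and 4, Appendix A]{fim12}. It first treats bounded
solutions in the variable $\ln r$. For sub-linear solutions, it restores
the angle as a second space variable and constructs a map from $\R^2$ to
$\R^3$ which joins logarithmic coordinates near the origin to Cartesian
coordinates at infinity. The variables are doubled through this map, and
three regions are analysed separately. Gradient bounds then require
another doubling argument.

\paragraph{Main ideas.}
We stay in the variable $r$ and compare $u(t,r)-v(t,s)$ with
\begin{equation}\label{eq:test}
\sqrt{M^2(r-s)^2+\e^2}+\e\ln\Big(r+\frac1r\Big)+\e\ln\Big(s+\frac1s\Big).
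\end{equation}
The logarithms keep the maximum point away from both ends of the
half-line. They change $ru_r$ by at most $\e$, uniformly in $r$, and this
is why Cartesian coordinates are not needed. The singular errors due to
the doubling all carry the factor $1/(rs)$. They are absorbed by the drift
term $u_r/r$, which has the favourable sign. Finally, the square root has
slope at most $M$. This makes the remaining errors easy to bound and
gives the Lipschitz estimate as well.

The observation that the drift is the dominant term near the origin, and
that it controls both the doubling and the localization there, is due to
\cite[Section 3]{fim12}. The general tools are also known. Penalizations
with linear growth in $|r-s|$ are used on unbounded domains by Giga, Goto,
Ishii and Sato \cite{ggis}. Gradient bounds by two-point functions go back
to Kruzhkov \cite{kruzhkov} and to Ishii and Lions \cite{il}; see
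\cite{pp} for equations with unbounded coefficients. Our contribution is
the choice \eqref{eq:test}, for which one computation is valid on the
whole half-line.

\subsection{The geometric formulation}

As in \cite{fim12}, a moving spiral is a family of curves
$\Gamma_t=\{re^{-iu(t,r)}:r>0\}$, oriented by the normal
$(-i+ru_r)e^{-iu}$. Its normal velocity and curvature are
$$
V_n=\frac{ru_t}{\sqrt{1+r^2u_r^2}},\qquad
\kappa=\frac1r\,\partial_r\bigg(\frac{r^2u_r}{\sqrt{1+r^2u_r^2}}\bigg),
$$
so that \eqref{eq:law} and \eqref{eq:main} are equivalent. The initial
curve is prescribed by
\begin{equation}\label{eq:ic}
u(0,r)=u_0(r),\qquad r>0 .
\end{equation}

\subsection{Main results}

\paragraph{Comparison principle.}
Sub- and super-solutions are understood in the viscosity sense
(Definition~\ref{def:visc}). They are only semi-continuous, and
$T\in(0,+\infty]$. The following statement is the main theorem of
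\cite{fim12}.

\begin{theo}[Comparison principle]\label{th:comp}
Let $u_0:(0,+\infty)\to\R$ be globally Lipschitz continuous. Let $u$ be a
sub-solution and $v$ a super-solution of \eqref{eq:main} on
$[0,T)\times(0,+\infty)$. Suppose that $u(0,\cdot)\le u_0\le v(0,\cdot)$
and that, for some constant $C_1$,
$$
u(t,r)-u_0(r)\le C_1\quad\text{and}\quad v(t,r)-u_0(r)\ge -C_1
\qquad\text{for } 0\le t<T,\ r>0 .
$$
Then $u\le v$ on $[0,T)\times(0,+\infty)$.
\end{theo}

We prove it in a stronger form.

\begin{theo}[Two-point estimate]\label{th:two}
Let $M>0$ satisfy $M\ge4|c|$. Let $u$ be a sub-solution and $v$ a
super-solution of \eqref{eq:main} on $[0,T)\times(0,+\infty)$, and set
$$
W(t,r,s)=u(t,r)-v(t,s)-M|r-s|,\qquad 0\le t<T,\ r,s>0 .
$$
If $W$ is bounded from above and $W(0,\cdot,\cdot)\le0$, then $W\le0$.
\end{theo}

To deduce Theorem~\ref{th:comp}, take $M\ge 4|c|$ larger than the Lipschitz
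constant of $u_0$. Then $W\le2C_1$ and $W(0,\cdot,\cdot)\le0$, and the
conclusion $W(t,r,r)\le0$ is the desired inequality.

\begin{rem}
Theorem~\ref{th:comp} remains true if $u_0$ is only uniformly continuous.
Indeed, for each $\delta>0$ we have
$|u_0(r)-u_0(s)|\le\delta+M|r-s|$ for $M$ large, and
Theorem~\ref{th:two} applies to $u-\delta$ and $v$.
\end{rem}

\paragraph{Existence theorem.}
The square root in \eqref{eq:test} also provides barriers, which leads to
the following result.

\begin{theo}[The Cauchy problem]\label{th:cauchy}
Let $M>0$ satisfy $M\ge4|c|$, and let $u_0$ be $M$-Lipschitz continuous on
$(0,+\infty)$. Problem \eqref{eq:main},\eqref{eq:ic} has exactly one
solution $u$ on $[0,+\infty)\times(0,+\infty)$ such that $u-u_0$ is
bounded on bounded time intervals. For $t,h\ge0$ and $r,s>0$, it satisfies
\begin{align}
|u(t,r)-u(t,s)|&\le M|r-s|,\label{eq:lip}\\
|u(t+h,r)-u(t,r)|&\le 6M\sqrt h+|c|Mh .\label{eq:holder}
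\end{align}
\end{theo}

\begin{rem}
The second main result of \cite{fim12} gives well-posedness under the
further assumptions that $u_0\in W^{2,\infty}_{loc}$ and that the initial
curvature is bounded. Its time estimate is written $C\sqrt h$ and is
derived there for $h\le1$, where it follows from \eqref{eq:holder}. For
large $h$ a linear term is necessary, since the steady spiral of
\cite{fim15} rotates with non-zero speed.
\end{rem}

\paragraph{Open questions.}
We do not settle the questions raised in \cite{fim12} about data which are
super-linear or unbounded at the origin, or about curves which are not
graphs over $r$. We also do not revisit the smoothness results of
\cite{fim12,fim15}.

\paragraph{Organization of the article.}
Section~\ref{sec:prel} states the two standard results on viscosity
solutions that we use, and lists the properties of the functions in
\eqref{eq:test}. Theorem~\ref{th:two} is proved in
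Section~\ref{sec:comp} and Theorem~\ref{th:cauchy} in
Section~\ref{sec:exist}. No result of \cite{fim12} is used in the proofs.

\paragraph{Notation.}
We set $\sigma(q)=(1+q^2)^{-1/2}$. The upper and lower semi-continuous
envelopes of a function $u$ are denoted by $u^*$ and $u_*$.

\section{Preliminaries}\label{sec:prel}

\subsection{Viscosity solutions}

After division by $r$, Eq.~\eqref{eq:main} reads $u_t=F(r,u_r,u_{rr})$,
where
\begin{equation}\label{eq:F}
F(r,p,X)=c\sqrt{r^{-2}+p^2}+\frac pr+\sigma(rp)^2\Big(X+\frac pr\Big).
\end{equation}

\begin{defi}[Viscosity solutions]\label{def:visc}
An upper semi-continuous function $u:[0,T)\times(0,+\infty)\to\R$ is a
\emph{sub-solution} of \eqref{eq:main} if
$\varphi_t\le F(r,\varphi_r,\varphi_{rr})$ at every point with $t>0$ at
which $u-\varphi$ has a local maximum, for every $\varphi$ of class $C^2$.
\emph{Super-solutions} are lower semi-continuous and satisfy the reverse
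inequality at local minima. A \emph{solution} is a function which is both.
\end{defi}

This is the notion used in \cite{fim12}; nothing is required at $r=0$. The
only external result needed for the comparison principle is the parabolic
Jensen--Ishii lemma \cite[Theorem 8.3]{cil}, in the following form.

\begin{lem}[Jensen--Ishii]\label{lem:ji}
Let $u$ be a sub-solution and $v$ a super-solution of \eqref{eq:main}, and
let $\phi,f,g$ be of class $C^2$. Suppose that
$$
u(t,r)-v(t,s)-\phi(r-s)-f(r)-f(s)-g(t)
$$
attains its maximum over $(0,T)\times(0,+\infty)^2$ at $(t,r,s)$, and set
$p=\phi'(r-s)$. For every $\Lambda>\phi''(r-s)$, there are $X,Y\in\R$ such
that
\begin{gather*}
g'(t)\le F\big(r,p+f'(r),X+f''(r)\big)-F\big(s,p-f'(s),Y-f''(s)\big),\\
X\xi^2-Y\zeta^2\le\Lambda(\xi-\zeta)^2\qquad\text{for all }\xi,\zeta\in\R .
\end{gather*}
\end{lem}

This is the cited theorem applied to $u-f$ and $-v-f$. The bound on time
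derivatives which it requires follows from the viscosity inequalities,
because $F$ is continuous for $r>0$. If $A$ is the Hessian of $\phi(r-s)$,
the matrix $A+\mu A^2$ in its conclusion has the quadratic form
$(\phi''+2\mu(\phi'')^2)(\xi-\zeta)^2$, and we take $\mu>0$ small.

For existence we also use Perron's method; see \cite{ishii} and
\cite[Lemmas 4.2 and 4.4]{cil}.

\begin{pro}[Perron's method]\label{pro:perron}
Consider \eqref{eq:main} in the open set $(0,+\infty)^2$.
\begin{itemize}
\item[(i)] If the infimum of a family of super-solutions is finite and
continuous, then it is a super-solution.
\item[(ii)] Let $w^-$ be a continuous sub-solution and $w^+$ a continuous
super-solution, with $w^-\le w^+$. Then there is a function $u$ with
$w^-\le u\le w^+$ such that $u^*$ is a sub-solution and $u_*$ is a
super-solution.
\end{itemize}
\end{pro}

\subsection{The auxiliary functions}

From now on, $M>0$ and $M\ge4|c|$. For $\e>0$, $z\in\R$ and $r>0$, let
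$$
\phi(z)=\sqrt{M^2z^2+\e^2},\qquad k(z)=\frac{M^2}{\phi(z)},\qquad
\chi(r)=\ln\Big(r+\frac1r\Big).
$$
Since $\phi''=k\e^2/\phi^2$ and $\phi=kz^2+\e^2/\phi$, we have
\begin{equation}\label{eq:phi}
\phi'=kz,\qquad|\phi'|\le M,\qquad0<\phi''\le k\le\frac{M^2}\e,\qquad
M|z|\le\phi\le kz^2+\e .
\end{equation}
The function $\chi$ is positive and tends to $+\infty$ at $0$ and at
$+\infty$. From $r\chi'=(r^2-1)/(r^2+1)$ we get
\begin{equation}\label{eq:chi}
|r\chi'|\le1,\qquad\frac{\chi'}r=\frac2{1+r^2}-\frac1{r^2},\qquad
\chi''+\frac{\chi'}r=\frac4{(1+r^2)^2}.
\end{equation}
Finally, $\sigma^2$ is $1$-Lipschitz continuous, and
\begin{equation}\label{eq:sigma}
|\sigma(a)-\sigma(b)|
=\frac{\big|\sqrt{1+a^2}-\sqrt{1+b^2}\big|}{\sqrt{(1+a^2)(1+b^2)}}
\le\frac{|a-b|}{1+|ab|}.
\end{equation}

\section{Proof of the comparison principle}\label{sec:comp}

We first compute the effect of the term $\e\chi$ on the equation. It is
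favourable near the origin and of order $\e$ elsewhere.

\begin{lem}[Localization]\label{lem:loc}
Let $r>0$, $|p|\le M$ and $X\in\R$. For either choice of sign, with
$P=rp\pm\e r\chi'(r)$, we have
$$
\pm\Big(F(r,p\pm\e\chi',X\pm\e\chi'')-F(r,p,0)-\sigma(P)^2X\Big)
\le\e\Big(2M^2+6-\frac1{2r^2}\Big).
$$
\end{lem}

\begin{proof}
By \eqref{eq:F}, the left-hand side equals
\begin{multline*}
\pm c\Big(\sqrt{r^{-2}+(p\pm\e\chi')^2}-\sqrt{r^{-2}+p^2}\Big)
\pm\frac pr\big(\sigma(P)^2-\sigma(rp)^2\big)\\
+\e\Big(\frac{\chi'}r+\sigma(P)^2\Big(\chi''+\frac{\chi'}r\Big)\Big).
\end{multline*}
By \eqref{eq:chi}, each of the first two terms is at most $\e M/r$, and
the third is at most $\e(6-r^{-2})$. We conclude with
$2M/r\le2M^2+1/(2r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
It suffices to consider a finite $T$. Suppose that $W(t_0,r_0,s_0)>0$ at
some point, and fix $\eta>0$ such that $W(t_0,r_0,s_0)>\eta/(T-t_0)$.

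\medskip\noindent{\bf Penalization.}
On $[0,T)\times(0,+\infty)^2$, consider the upper semi-continuous function
$$
\Psi(t,r,s)=u(t,r)-v(t,s)-\phi(r-s)-\e\chi(r)-\e\chi(s)-\frac\eta{T-t}.
$$
For all small $\e$ we have $\Psi(t_0,r_0,s_0)>0$. Since $\phi(z)\ge M|z|$,
$$
\Psi\le W-\e\chi(r)-\e\chi(s)-\frac\eta{T-t}.
$$
As $W$ is bounded from above, $\Psi$ attains a positive maximum at some
point $(t,r,s)$. As $W(0,\cdot,\cdot)\le0$, we have $t>0$.

\medskip\noindent{\bf Viscosity inequalities.}
Set $z=r-s$, $k=k(z)$, $p=\phi'(z)=kz$ and
$$
P=rp+\e r\chi'(r),\qquad Q=sp-\e s\chi'(s).
$$
We apply Lemma~\ref{lem:ji} with $f=\e\chi$, $\Lambda=\frac32k$ and
$(\xi,\zeta)=(\sigma(P),\sigma(Q))$. We then use Lemma~\ref{lem:loc} at
$r$ with the upper sign and at $s$ with the lower sign. Since
$\frac1{2r^2}+\frac1{2s^2}\ge\frac1{rs}$, this gives
\begin{equation}\label{eq:key}
\frac\eta{T^2}\le F(r,p,0)-F(s,p,0)
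+\frac32k\big(\sigma(P)-\sigma(Q)\big)^2+(4M^2+12)\e-\frac\e{rs}.
\end{equation}

\medskip\noindent{\bf First order terms.}
The function $\rho\mapsto\sigma(\rho p)^2/\rho$ is decreasing and $p$ has
the sign of $r-s$, so that $p\,\sigma(rp)^2/r\le p\,\sigma(sp)^2/s$. Hence
\begin{equation}\label{eq:first}
F(r,p,0)-F(s,p,0)\le|c|\Big|\frac1r-\frac1s\Big|+\frac pr-\frac ps
=\frac{|c||z|-kz^2}{rs}\le\frac{\e-3kz^2}{4rs},
\end{equation}
where we used $4|c||z|\le M|z|\le kz^2+\e$ from \eqref{eq:phi}.

\medskip\noindent{\bf Second order term.}
Both $|P-rp|$ and $|Q-sp|$ are at most $\e$. By \eqref{eq:sigma},
$$
|\sigma(P)-\sigma(Q)|\le\frac{|p||z|}{1+rsp^2}+2\e
\le\frac{|z|}{2\sqrt{rs}}+2\e .
$$
Since $k\e\le M^2$, it follows that
\begin{equation}\label{eq:second}
\frac32k\big(\sigma(P)-\sigma(Q)\big)^2
\le3k\Big(\frac{z^2}{4rs}+4\e^2\Big)\le\frac{3kz^2}{4rs}+12M^2\e .
\end{equation}

\medskip\noindent{\bf Conclusion.}
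We insert \eqref{eq:first} and \eqref{eq:second} in \eqref{eq:key}. The
terms in $kz^2$ cancel, and those in $\e/(rs)$ have a negative sum. Thus
$$
\frac\eta{T^2}\le(16M^2+12)\,\e ,
$$
which is false for small $\e$.
\end{proof}

\section{Construction of the solution}\label{sec:exist}

Let $\omega(t)=6M\sqrt t+|c|Mt$.

\begin{pro}[Barriers]\label{pro:barriers}
Let $u_0$ be $M$-Lipschitz continuous. Then \eqref{eq:main} has a
continuous sub-solution $w^-$ and a continuous super-solution $w^+$ in
$(0,+\infty)^2$ such that
$$
u_0(r)-\omega(t)\le w^-(t,r)\le u_0(r)\le w^+(t,r)\le u_0(r)+\omega(t).
$$
\end{pro}

\begin{proof}
The equation is invariant under $(u,c)\mapsto(-u,-c)$, so it is enough to
construct $w^+$. For $\e>0$ and $\rho\ge\e/M$, let
$$
w_{\e,\rho}(t,r)=u_0(\rho)+\phi(r-\rho)+\Big(|c|M+\frac{3M^2}\e\Big)t .
$$
This function lies above $u_0$, because $\phi(z)\ge M|z|$. We have
$\phi'(-\rho)\le\phi'(-\e/M)=-M/\sqrt2\le-|c|$ and $\phi''\le M^2/\e$.
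Therefore $p=\phi'(r-\rho)$ satisfies $|c|+p\le M^2r/\e$, and
$$
F(r,p,\phi'')\le|c|M+\frac{|c|+p}r+\sigma(rp)^2\Big(\phi''+\frac pr\Big)
\le|c|M+\frac{3M^2}\e .
$$
So $w_{\e,\rho}$ is a classical super-solution.

Let $w^+=\inf_{\e,\rho}w_{\e,\rho}\ge u_0$. This function is
$M$-Lipschitz continuous in $r$ and concave in $t$, hence continuous for
$t>0$. It is a super-solution by Proposition~\ref{pro:perron}(i). The
choice $\e=M\sqrt t$, $\rho=r+\e/M$ gives
$$
w^+(t,r)\le u_0(r)+(1+\sqrt2)\e+|c|Mt+\frac{3M^2t}\e
\le u_0(r)+\omega(t).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cauchy}]
Uniqueness follows from Theorem~\ref{th:comp}. Let $u$ be the function
given by Propositions~\ref{pro:perron}(ii) and \ref{pro:barriers}, extended
by $u_0$ at $t=0$. Both $u^*$ and $u_*$ differ from $u_0$ by at most
$\omega(t)$, and in particular they equal $u_0$ at $t=0$.
Theorem~\ref{th:two} applies for every finite $T$ and yields
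$$
u^*(t,r)-u_*(t,s)\le M|r-s| .
$$
Taking $r=s$ shows that $u^*=u_*$, so $u$ is a continuous solution. The
same inequality then gives \eqref{eq:lip}. By construction,
\eqref{eq:holder} holds for $t=0$.

Now fix $t>0$. The function $u(t+\cdot,\cdot)$ solves \eqref{eq:main} with
the $M$-Lipschitz initial datum $u(t,\cdot)$, and its distance to this
datum is bounded on bounded time intervals. By uniqueness, it is the
solution constructed above from $u(t,\cdot)$. This proves
\eqref{eq:holder} for all $t$.
\end{proof}

\end{document}
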